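# A short proof that loop-erased random walk converges to SLE(2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schramm showed that if planar loop-erased random walk (LERW) has a conformally invariant scaling limit, then this limit is generated by Löwner's equation with a Brownian parameter of speed 2. Lawler, Schramm and Werner later removed the hypothesis. We give a short proof of the theorem, also without the hypothesis.

The proof has two steps. First, each erased loop is replaced by a pause. This makes tightness immediate, and simplicity of the limit follows from one hitting estimate at fixed times. Second, the discrete Green's function, with its value at the origin serving as the clock, is exactly the time integral of a bounded martingale. This property passes to the limit by Donsker's theorem, so convergence of the discrete Poisson kernel is never needed.

## 1. Introduction

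**The model and the theorem.** Let $D\subset\mathbb C$ be a bounded simply connected domain containing $0$. The main case is the unit disk $\mathbb U$. Run simple random walk from $0$ along the edges of $\delta\mathbb Z^2$ until it meets $\partial D$, and erase its loops in the order in which they appear. The resulting simple path is the **LERW from $0$ to $\partial D$**.

The distance between two paths is the infimum of the uniform distances between their parameterizations, pauses being allowed. Convergence in this metric implies convergence in the Hausdorff metric used in [Sch00].

Let $\mathsf B=\exp(i\hat{\mathsf B})$, where $\hat{\mathsf B}$ is standard real Brownian motion with $\hat{\mathsf B}(0)$ uniform in $[0,2\pi)$. Put $\zeta(t):=\mathsf B(-2t)$, and let $f_t$ solve Löwner's equation
$$
\partial_t f_t(z)=z f_t'(z)\,\frac{\zeta(t)+z}{\zeta(t)-z},\qquad f_0(z)=z,\qquad z\in\mathbb U,\ t\le 0. \tag{1.1}
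$$

**Theorem 1.1 (The LERW scaling limit).** *Almost surely every $f_t$ extends continuously to $\overline{\mathbb U}$, and*
$$
\sigma(t):=f_t(\zeta(t)),\qquad \sigma(-\infty):=0,
$$
*defines a simple path from $0$ to $\partial\mathbb U$. As $\delta\to0$, the LERW from $0$ to $\partial \mathbb U$ converges in law to $\sigma$.*

*More generally, let $\psi:D\to\mathbb U$ be the conformal homeomorphism with $\psi(0)=0$ and $\psi'(0)>0$. Then $\psi^{-1}(\sigma(t))$ a.s. has a limit as $t\uparrow0$, and the LERW from $0$ to $\partial D$ converges in law to $\psi^{-1}\circ\sigma$.*

The path $\sigma$ is radial SLE(2). Theorem 1.3 of [Sch00] identifies the scaling limit in $\mathbb U$ with $\{0\}\cup\sigma((-\infty,0))$, assuming that the limit exists and is conformally invariant. It is therefore contained in Theorem 1.1. The unconditional result is due to [LSW04]. Only the proof given here is new.

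**Earlier proofs.** The argument of [Sch00] has three parts. Quasi-loops are counted to show that limits are simple. Convergence is made uniform in the domain, so that the Markov property passes to the limit. Finally, the constant $2$ is found by comparing winding numbers with Kenyon's results on domino tilings.

The proof in [LSW04] rests on a uniform approximation of the discrete Poisson kernel, with its pole on an arbitrarily rough boundary. The Löwner parameter is then compared with Brownian motion by Skorokhod embedding, and a separate argument improves the topology. The Poisson kernel approximation is also the main lemma of [YY11], which treats general planar graphs. A later version of the proof combines it with the precompactness theory of [KS17]; see [CW21, §2.4].

Another route uses sharp asymptotics for the probability that LERW visits a given point [LV16]. Recently, Cai [Cai26] characterized the limit by means of Brownian loop soups, taking its identification with SLE(2) from earlier work.

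The proof below uses none of these results. Nor does it use the theorem of [RS05] that SLE(2) is a simple path, whose radial form comes out as a consequence. Its inputs are the classical facts listed in Section 2.

**The two steps.** In Section 3 the LERW is run on the clock of the walk which generates it, and waits while the walk traces an erased loop. Its modulus of continuity is then bounded by that of the walk. A double point of the limit would be detected at two rational times, where it is ruled out because a walk that comes close to its earlier loop-erasure is likely to hit it. This last fact is also the mechanism in [Sch00, §3]; the clock removes the need for any counting. Continuum relatives of this parameterization appear in [Zha11] and [BS26], where SLE(2) is already given.

In Section 4 the LERW is grown from the boundary. Let $u_n(v)$ be the decrease in the Green's function between $v$ and $0$ caused by the first $n$ steps. We have the exact identity
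$$
u_n(v)-u_{n-1}(v)=M_n\,\bigl(u_n(0)-u_{n-1}(0)\bigr),
$$
where $M_n$ is the Poisson kernel martingale of [LSW04, Remark 3.6]. This is a discrete form of Hadamard's variational formula; see [IK13] for the version for Löwner chains. Thus, if $u_n(0)$ is taken as time, the conditional expectation of $u_n(v)$ is an affine function of time. Affine functions survive pointwise limits, so only $u_n$ has to converge, and $u_n$ solves a Dirichlet problem with continuous data.

In Section 5 we differentiate, after the limit has been taken. Reading off the Löwner parameter from an expansion at the target point follows [Smi06]. As far as we know, neither the fixed-time proof of simplicity nor this way around the Poisson kernel has appeared before.

## 2. Background and conventions

**Walks.** Set $h:=\delta^2/2$. The walk crosses each edge at constant speed in time $h$, and multiples of $h$ are called **step times**. By Donsker's theorem it converges in law to planar Brownian motion $W$. Stopped paths are viewed as elements of $C[0,\infty]$, with the uniform norm. The letters $C$ and $\alpha$ denote positive absolute constants, and $B(x,R)$ is an open disk.

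We need two textbook facts [LL10, Theorems 4.4.4 and 6.3.9].

*The potential kernel.* There is a function $a$ on $\mathbb Z^2$ whose average over the neighbors of $x$ is $a(x)+\mathbf 1_{\{x=0\}}$, and which satisfies
$$
a(x)=\tfrac2\pi\log|x|+\text{const}+o(1),\qquad x\to\infty. \tag{2.1}
$$

*Harnack's inequality.* If $H\ge0$ is discrete harmonic at the vertices of $B(0,2r)$, then $H(v)\le C\,H(0)$ for $|v|\le r$.

The next two lemmas are standard too, and we include their proofs.

**Lemma 2.1.** *Let $K$ be compact and connected, with diameter at least $2R$. Let $x$ be a vertex with $\operatorname{dist}(x,K)\le\epsilon$, where $\epsilon\ge\delta$. The probability that the walk from $x$ gets to distance $R$ from $x$ before meeting $K$ is at most $C(\epsilon/R)^\alpha$.*

*Proof.* The set $K$ crosses each annulus $\{u<|z-x|<2u\}$ with $\epsilon\le u\le R/2$. Suppose that $u/\delta$ exceeds a large constant. By Donsker's theorem, a walk which has reached the middle circle of this annulus has probability bounded below of surrounding the inner circle before it leaves the annulus. In that case it meets $K$. Apply the strong Markov property in the $\log_2(R/\epsilon)-O(1)$ such annuli with $u=2^k\epsilon$. ∎

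**Lemma 2.2.** *Let $K_\delta$ and $K$ be compact connected sets, with $K$ not a point and $K_\delta\to K$ in the Hausdorff metric. Let $v_\delta\to z\notin K$. Then the walk from $v_\delta$, stopped on meeting $K_\delta$, converges in law to Brownian motion from $z$, stopped on meeting $K$.*

*Proof.* Couple the unstopped walks so that they converge to $W$ locally uniformly a.s. Let $T_\epsilon$ be the first time at which $\operatorname{dist}(W,K)\le\epsilon$. Then $T_\epsilon\uparrow T_0<\infty$ as $\epsilon\downarrow0$.

Fix a small $\epsilon>0$, and let $T$ be the first step time at which the walk is within $\epsilon$ of $K$. For small $\delta$ we have $T_{2\epsilon}\le T\le T_0$, and the walk has not met $K_\delta$ before time $T$. So the uniform distance between the walk stopped at $T$ and $W$ stopped at $T_0$ is at most $\operatorname{diam}W[T_{2\epsilon},T_0]+o(1)$. By Lemma 2.1, the probability that after time $T$ the walk moves a distance $\sqrt\epsilon$ before meeting $K_\delta$ is $O(\epsilon^{\alpha/2})$. Let $\delta\to0$ and then $\epsilon\to0$. ∎

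**Conformal maps.** Koebe's theorem says that if $\phi:\mathbb U\to\mathbb C$ is conformal and $\phi(0)=0$, then $\phi(\mathbb U)\supset B(0,|\phi'(0)|/4)$.

We use Löwner's slit mapping theorem in the following form [Löw23], [Dur83, Chapter 3]. Let $\gamma$ be a simple path from $\partial\mathbb U$ to $0$ which, apart from its first point, lies in $\mathbb U$. It can be parameterized by $[0,\infty]$ so that the conformal homeomorphism $g_t:\mathbb U\setminus\gamma[0,t]\to\mathbb U$ with $g_t(0)=0$ and $g_t'(0)>0$ has $g_t'(0)=e^t$. Each $g_t^{-1}$ extends continuously to $\overline{\mathbb U}$. There is a continuous function $t\mapsto\zeta_t\in\partial\mathbb U$ such that $g_t^{-1}(\zeta_t)=\gamma(t)$ and
$$
\partial_t g_t(z)=g_t(z)\,\frac{\zeta_t+g_t(z)}{\zeta_t-g_t(z)}. \tag{2.2}
$$
Equivalently, $f_t:=g_{-t}^{-1}$ is the solution of (1.1) with $\zeta(t)=\zeta_{-t}$. In particular, $\zeta$ determines $\gamma$.

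**Brownian motion.** We use Itô's formula and Lévy's characterization of Brownian motion [RY99, Chapter IV]. We also use one consequence of the conformal invariance of $W$: if $W(0)=0$ and $\tau$ is the exit time from $D$, then $\psi(W(t))$ converges as $t\uparrow\tau$ to a uniform point of $\partial\mathbb U$.

## 3. The limit has no loops

Let $S=S^\delta$ be the walk from $0$, stopped on meeting $\partial D$. Its loop-erasure $x_0,\dots,x_m$ is obtained as follows. Put $x_0:=0$ and $e_0:=0$, and let $s_j:=\sup\{t: S(t)=x_j\}$. If $s_j=\infty$, set $m:=j$ and stop. Otherwise, the step beginning at time $s_j$ ends at some time $e_{j+1}$, and $x_{j+1}:=S(e_{j+1})$. The last step may be cut short by $\partial D$.

Define $L=L^\delta\in C[0,\infty]$ by
$$
L:=x_j\ \text{ on each interval }[e_j,s_j],\qquad L:=S\ \text{ elsewhere}.
$$
This is a parameterization of the LERW, with pauses. Since $S(e_j)=S(s_j)=x_j$, we have
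$$
L(t)\in S[0,t]\cap S[t,\infty]. \tag{3.1}
$$

If $s<t$ and $L(s)\ne L(t)$, move $s$ to the end of its pause and $t$ to the beginning of its pause, if they lie in pauses. This gives $[s',t']\subset[s,t]$ with $L(s)=S(s')$ and $L(t)=S(t')$. So the oscillation of $L$ on any interval is at most that of $S$.

The walks $S^\delta$ converge in law by Lemma 2.2. By the Arzelà–Ascoli theorem, the pairs $(S^\delta,L^\delta)$ are therefore tight along any sequence $\delta\to0$. Pass to a subsequence and use Skorokhod's representation, so that
$$
(S^\delta,L^\delta)\to(W,L^0)\quad\text{uniformly, a.s.} \tag{3.2}
$$
Here $W$ is Brownian motion stopped at its exit time $\tau$ from $D$. We keep this subsequence and coupling for the rest of the paper.

Relation (3.1) passes to the limit. Hence
$$
L^0(t)\in W[t,\tau)\subset D\ \text{ for }t<\tau,\qquad L^0(t)=W(\tau)\ \text{ for }t\ge\tau. \tag{3.3}
$$

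**Proposition 3.1.** *Almost surely, $L^0$ is constant on $[s,t]$ whenever $L^0(s)=L^0(t)$. Thus $L^0$ parameterizes a simple path from $0$ to $\partial D$ which meets $\partial D$ only at its endpoint.*

*Proof.* Let $0<p<q$ and $0<\epsilon<R/2$. Consider the event $\mathcal A$ that
$$
\begin{gathered}
L(p)\ne L(q),\qquad \operatorname{diam}L[0,p]>2R,\qquad \operatorname{dist}(L[0,p],\partial D)>2R,\\
\operatorname{dist}\bigl(L[0,p],L[q,\infty]\bigr)<\epsilon .
\end{gathered}
$$
First take $L=L^\delta$ with $\delta<\epsilon$, and let $p$ and $q$ be step times. Apply the construction of $L$ to the walk stopped at time $q$, and let $A$ be the image of $[0,p]$ under the resulting path. Then $A$ is connected and is determined by the walk up to time $q$.

Suppose that $\mathcal A$ holds. The step time $p$ lies in some $[e_j,s_j]$, and $s_j<q$ because $L(p)\ne L(q)$. So the last visits to $x_0,\dots,x_j$ all occur before time $q$. It follows that $A=L[0,p]$ and that the walk does not meet $A$ after time $q$.

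On the other hand, (3.1) shows that the walk is within $2\epsilon$ of $A$ at some step time at or after $q$. From the first such time it goes on to $\partial D$, and so travels a distance greater than $R$ without meeting $A$. The strong Markov property and Lemma 2.1 give
$$
\mathbf P[\mathcal A]\le C(2\epsilon/R)^\alpha .
$$

Now let $p<q$ be arbitrary, and approximate them by step times. The conditions defining $\mathcal A$ are open, so by (3.2) and Fatou's lemma the same bound holds for $L^0$. Let $\epsilon\to0$ and then $R\to0$. We find that a.s., for all rational $0<p<q$: if $L^0(p)\neq L^0(q)$, and $L^0[0,p]$ lies in $D$ and is not a point, then $L^0[0,p]$ is disjoint from $L^0[q,\infty]$.

Suppose that $L^0(s)=L^0(t)$, but $L^0$ is not constant on $[s,t]$. Then $t<\tau$ by (3.3). Choose a rational $p\in(s,t)$ with $L^0(p)\ne L^0(s)$, and then a rational $q\in(p,t)$ with $L^0(q)\neq L^0(p)$. The point $L^0(s)=L^0(t)$ lies in both $L^0[0,p]$ and $L^0[q,\infty]$, which is a contradiction. ∎

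## 4. Getting a martingale from the Green's function

In this section $\delta$ is fixed. Let $V:=D\cap\delta\mathbb Z^2$. We say that the walk **leaves** $A\subset V$ when it meets $\partial D\cup(V\setminus A)$. Let $Q_A$ be the transition matrix of the walk killed on leaving $A$, and set
$$
G_A:=(I-Q_A)^{-1},\qquad \Delta(A):=\det(I-Q_A),\qquad \Delta(\emptyset):=1.
$$
Thus $G_A(x,y)$ is the expected number of visits to $y$ by the killed walk from $x$. Cramer's rule gives $G_A(x,x)=\Delta(A\setminus\{x\})/\Delta(A)$.

Let $x_0,\dots,x_m$ be a simple path which leaves $A$ at $x_m$. A walk stopped on leaving $A$ has this loop-erasure precisely when, for $j=0,\dots,m-1$ in turn, it makes a possibly trivial loop at $x_j$ in $A\setminus\{x_0,\dots,x_{j-1}\}$ and then steps to $x_{j+1}$. This gives Lawler's formula for the probability of the path (see [LL10, Chapter 9]):
$$
4^{-m}\prod_{j=0}^{m-1}G_{A\setminus\{x_0,\dots,x_{j-1}\}}(x_j,x_j)
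=4^{-m}\,\frac{\Delta(A\setminus\{x_0,\dots,x_{m-1}\})}{\Delta(A)}. \tag{4.1}
$$

Let $\beta_0,\beta_1,\dots$ be the LERW to $\partial D$ read backwards, so that $\beta_0\in\partial D$. Write $\mathbf P_v$ for its law when the walk starts at $v$, and let $\mathcal F_n$ be the $\sigma$-field generated by $\beta_0,\dots,\beta_n$. Set $V_0:=V$ and $V_n:=V\setminus\{\beta_1,\dots,\beta_n\}$. For $n\ge1$, let $H_n(v)$ be the probability that a new walk from $v$ leaves $V_n$ at $\beta_n$.

Fix $r>\delta$ with $B(0,4r)\subset D$, and a vertex $v$ with $|v|\le r$. Let $\nu$ be the first $n$ with $|\beta_n|\le3r$. Under $\mathbf P_0$, define
$$
M_n:=\frac{H_n(v)}{H_n(0)},\qquad 1\le n\le\nu .
$$

**Lemma 4.1.** *Under $\mathbf P_0$, the process $(M_{n\wedge\nu})_{n\ge1}$ is a martingale with values in $[0,C]$.*

*Proof.* Let $\eta=(\eta_0,\dots,\eta_n)$ be a possible initial piece of $\beta$ with $1\le n\le\nu$, and define $V_n$ and $H_n$ from $\eta$. All vertices of $B(0,2r)$ belong to $V_n$, and $H_n$ is harmonic there. Hence $H_n(v)\le CH_n(0)$.

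The LERW paths from $v$ which give this initial piece consist of a simple path $y$ from $v$, leaving $V_n$ at $\eta_n$, followed by the reversal of $\eta$. By (4.1), the probability of such a path is $4^{-n}\Delta(V_n)/\Delta(V)$ times the probability that the walk stopped on leaving $V_n$ has loop-erasure $y$. Summing over $y$ gives
$$
\mathbf P_v\bigl[(\beta_0,\dots,\beta_n)=\eta\bigr]=4^{-n}\,\frac{\Delta(V_n)}{\Delta(V)}\,H_n(v).
$$
The same formula holds with $0$ in place of $v$. So $\mathbf P_v$ is absolutely continuous with respect to $\mathbf P_0$ on $\mathcal F_{n\wedge\nu}$, with density $M_{n\wedge\nu}\le C$. Such densities form a martingale. ∎

For $0\le n\le\nu$, define
$$
u_n(v):=\tfrac\pi2\bigl(G_V(v,0)-G_{V_n}(v,0)\bigr),\qquad t_n:=u_n(0).
$$
The visits to $0$ which are counted by $G_{V_{n-1}}$ but not by $G_{V_n}$ are those made after the walk leaves $V_n$ at $\beta_n$. By the strong Markov property,
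$$
u_n(v)-u_{n-1}(v)=\tfrac\pi2\,H_n(v)\,G_{V_{n-1}}(\beta_n,0).
$$
The last factor does not depend on $v$. Comparing with the case $v=0$, we see that $t_n$ is nondecreasing and that
$$
u_n(v)-u_{n-1}(v)=M_n\,(t_n-t_{n-1}). \tag{4.2}
$$

For $t\ge0$, let $N(t)$ be the first $n\ge1$ such that $t_n\ge t$ or $n=\nu$. This is a stopping time, it is nondecreasing in $t$, and it does not depend on $v$. Set
$$
X_t(v):=\int_0^t M_{N(s)}\,ds .
$$

**Proposition 4.2.** *Under $\mathbf P_0$ the following hold.*

(i) *$X_t(v)$ is nondecreasing in $t$, lies in $[0,Ct]$, and is $\mathcal F_{N(t)}$-measurable.*

(ii) *$X_{t_n}(v)=u_n(v)$ for $n\le\nu$.*

(iii) *If $\Phi$ is bounded and $\mathcal F_{N(s)}$-measurable, then $t\mapsto\mathbf E[\Phi X_t(v)]$ is affine on $[s,\infty)$.*

*Proof.* Part (i) is immediate from Lemma 4.1. Part (ii) follows from (4.2), since $N=n$ on $(t_{n-1},t_n]$. For (iii), optional stopping gives
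$$
\mathbf E\bigl[\Phi\,(X_t(v)-X_s(v))\bigr]=(t-s)\,\mathbf E\bigl[\Phi M_{N(s)}\bigr].\qquad∎
$$

## 5. Identifying the Löwner parameter

Let $\gamma$ be the simple path of Proposition 3.1, oriented from $\partial D$ to $0$. By (3.3), $\psi(L^0(t))$ has the same limit as $\psi(W(t))$ when $t\uparrow\tau$. Hence $\psi(\gamma)$ is a simple path from a uniform point of $\partial\mathbb U$ to $0$.

Apply Löwner's theorem to $\psi(\gamma)$, and compose the resulting maps with $\psi$. We obtain a parameterization of $\gamma$ and conformal homeomorphisms $g_t:D\setminus\gamma[0,t]\to\mathbb U$ with
$$
g_0=\psi,\qquad g_t(0)=0,\qquad g_t'(0)=e^t\psi'(0).
$$
They satisfy (2.2) with a continuous parameter $\zeta_t$, and $\zeta_0$ is uniform.

Fix $T>0$, and take $r:=e^{-T}/(16\,\psi'(0))$ in Section 4. By Koebe's theorem,
$$
B(0,4r)\subset D\setminus\gamma[0,t],\qquad t\le T. \tag{5.1}
$$
For $|z|<r$, let $v_\delta$ be a vertex nearest to $z$, and put
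$$
Y_t(z):=\log\left|\frac{g_t(z)}{\psi(z)}\right|,\qquad Y_t(0):=t .
$$

**Lemma 5.1.** *Almost surely, $X_t(v_\delta)\to Y_t(z)$ for all $t\in[0,T)$ and $|z|<r$.*

*Proof.* Fix an outcome for which (3.2) and Proposition 3.1 hold. The case $t=0$ is trivial, so let $0<t<T$. We have $\gamma[0,t]=L^0[p,\infty]$ for some $p$. Approximating $p$ by step times gives indices $n=n_\delta$ such that the polygonal path $\beta[0,n]$ tends to $\gamma[0,t]$ in the Hausdorff metric. By (5.1), $n<\nu$ for small $\delta$.

Run a new walk $S'$ from $v_\delta$. Let $\xi_0$ and $\xi_n$ be the points where it first meets $\partial D$ and $\partial D\cup\beta[0,n]$, respectively. Along step times, $a(S'/\delta)$ minus the number of earlier visits to $0$ is a martingale. Stopping it at the end of the step in which $S'$ leaves $V_n$ gives
$$
G_{V_n}(v_\delta,0)=\mathbf E\bigl[a(\xi_n^*/\delta)\bigr]-a(v_\delta/\delta),
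$$
where $\xi_n^*$ is a vertex within $\delta$ of $\xi_n$. The same holds with $0$ in place of $n$. Since $|\xi_0|,|\xi_n|\ge3r$, subtracting and using (2.1) gives
$$
u_n(v_\delta)=\mathbf E\log|\xi_0|-\mathbf E\log|\xi_n|+o(1).
$$

The sets $\partial D\cup\beta[0,n]$ are connected. So by Lemma 2.2, $\mathbf E\log|\xi_n|$ tends to the mean of $\log|\cdot|$ at the point where Brownian motion from $z$ exits $D\setminus\gamma[0,t]$. This mean is $\log|z/g_t(z)|$, because that function is harmonic in $D\setminus\gamma[0,t]$ and has boundary values $\log|\cdot|$. Likewise, $\mathbf E\log|\xi_0|\to\log|z/\psi(z)|$. Therefore
$$
u_n(v_\delta)\to Y_t(z),\qquad\text{and, taking }z=0,\qquad t_n\to t .
$$

Now let $0<t'<t<t''<T$, and choose indices $n'$ and $n''$ in the same way for $t'$ and $t''$. For small $\delta$ we have $t_{n'}<t<t_{n''}$. Parts (i) and (ii) of Proposition 4.2 give
$$
u_{n'}(v_\delta)\le X_t(v_\delta)\le u_{n''}(v_\delta).
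$$
Let $\delta\to0$, and then let $t',t''\to t$. ∎

**Proposition 5.2.** *The process $Z_t:=e^t/\zeta_t$ is a martingale in its own filtration.*

*Proof.* Fix $0<s<T$, and let $\mathcal G$ be the $\sigma$-field generated by the variables $Y_u(z)$ with $u\le s$ and $|z|<r$. Let $\Phi$ be a bounded continuous function of finitely many of them. The same function of the corresponding variables $X_u(v_\delta)$ is $\mathcal F_{N(s)}$-measurable. By Proposition 4.2, Lemma 5.1 and bounded convergence, for each $|z|<r$,
$$
t\mapsto\mathbf E[\Phi\,Y_t(z)]\quad\text{is affine on }[s,T). \tag{5.2}
$$
By the monotone class theorem, (5.2) holds for every bounded $\mathcal G$-measurable $\Phi$.

For $u\le T$, the map $g_u$ sends $B(0,4r)$ into $\mathbb U$. So for $|z|<r$ we have $|g_u(z)|\le1/4$ and $g_u(z)=e^u\psi'(0)z+O(|z|^2)$. Now (2.2) gives
$$
Y_t(z)=\int_0^t\operatorname{Re}\frac{\zeta_u+g_u(z)}{\zeta_u-g_u(z)}\,du
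=t+2\psi'(0)\operatorname{Re}\Bigl(z\int_0^tZ_u\,du\Bigr)+O(|z|^2),
$$
where the implied constant depends only on $r$ and $T$.

Let $z\to0$ along the two coordinate axes. This shows, first, that $\int_0^tZ_u\,du$ is $\mathcal G$-measurable for $t\le s$. Since $Z$ is continuous, so is $Z_t$ for $t\le s$. Second, by (5.2), $\int_0^t\mathbf E[\Phi Z_u]\,du$ is affine in $t\in[s,T)$. The integrand is continuous, and is therefore constant on $[s,T)$.

Hence $\mathbf E[Z_t\mid\mathcal G]=Z_s$ for $s\le t<T$. The case $s=0$ follows by continuity, and $T$ is arbitrary. ∎

*Proof of Theorem 1.1.* Write $\zeta_t=e^{i\theta_t}$, with $\theta$ continuous and $\theta_0\in[0,2\pi)$. Since $Z$ is a continuous martingale which never vanishes, $\log Z_t=t-i\theta_t$ is a semimartingale. Itô's formula gives
$$
\frac{dZ_t}{Z_t}=\Bigl(dt-\tfrac12\,d\langle\theta\rangle_t\Bigr)-i\,d\theta_t .
$$
The real and imaginary parts of the left side are differentials of continuous local martingales. So $\theta$ is a local martingale. Also, $t-\frac12\langle\theta\rangle_t$ is a continuous local martingale of finite variation, and hence vanishes.

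By Lévy's characterization, $\theta_t-\theta_0$ is a Brownian motion run at speed $2$, independent of $\theta_0$. As $\theta_0$ is uniform, $(\zeta_t)_{t\ge0}$ has the law of $(\mathsf B(2t))_{t\ge0}$.

Consequently, the maps $f_t:=\psi\circ g_{-t}^{-1}$ solve (1.1) with the parameter specified in Section 1. They extend continuously to $\overline{\mathbb U}$, and $f_t(\zeta(t))=\psi(\gamma(-t))$. Thus $\sigma$ is a.s. a well defined simple path, and the path parameterized by $L^0$ has the law of $\psi^{-1}\circ\sigma$.

This law does not depend on the subsequence chosen in (3.2), and every sequence $\delta\to0$ has such a subsequence. The convergence in the theorem follows. ∎
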